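\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\diag}{\operatorname{diag}}

\title{The quantum stress tensor near the singularity\\ of a collapsing dust ball in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the behaviour of the regularised stress tensor of a massless scalar field near the Oppenheimer--Snyder singularity in $(1+3)$ dimensions. All multipoles are kept, the curvature coupling $\xi$ is arbitrary, and the state need only be Hadamard locally. Outside the dust we prove that $\langle T^a{}_b\rangle=C^a{}_bM^2/r^6+D^a{}_bM/r^5+O(r^{-4})$. The leading term was previously known from numerical work. We express it through two convergent integrals and determine the next term \emph{exactly} from the same two constants. Inside the dust, at proper time $\tau$ before the singularity, the energy density for minimal coupling is $-\ln(M/\tau)/(108\pi^2\tau^4)+O(\tau^{-4})$ in every such state. A similar law holds for all $\xi>0$. For $\xi<0$ the divergence is faster and positive, and its coefficient depends on the state.
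\end{abstract}

\section{Introduction, Motivation and Summary of Results}

A collapsing body excites quantum fields, and a distant observer eventually receives thermal radiation \cite{Hawking}. To judge whether these fields matter for the singularity, one needs their stress tensor inside the horizon. Chakraborty, Singh and Padmanabhan \cite{CSP} studied this for a ball of dust \cite{OS}, and we keep their names for the two trapped regions.

\begin{itemize}
\item \emph{Region A} is inside the dust, where the metric is a Friedmann metric with scale factor $a$. Ref.~\cite{CSP} solves the $(1+1)$ problem and passes to $(1+3)$ dimensions by the $s$-wave approximation, obtaining an energy density proportional to $-a^{-5}$. Four-dimensional results are available for particular homogeneous states in Friedmann universes \cite{BD,ADS}, and for homogeneous collapse with a conformal field \cite{KM}. The logarithm we find for $\xi>0$ is already present in the Bunch--Davies state \cite{BD}. That state is infrared divergent for dust at $\xi\le0$ \cite{FP}.

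\item \emph{Region B} is the vacuum region outside the dust. Here \cite{CSP} finds an energy density proportional to $r^{-5}$. Analytic approximations \cite{Page,HLA} suggest $r^{-6}$, and $\langle\phi^2\rangle$ was computed in part of the interior in \cite{CJ,LLO}. The strongest result we know is due to Jiang and Jiang \cite{JJ}. They found the $r^{-6}$ term numerically in two states, and proved that a change of Hadamard state alters the stress only by $O(r^{-3}\ln r)$. They also report an independent evaluation of the leading term in the Kasner limit \cite{Vill}. Ref.~\cite{JJ} does not prove that $r^6\langle T^a{}_b\rangle$ has a limit, and does not give the next term.
\end{itemize}

\paragraph{Methodology.} We compute in one homogeneous reference state and then bound the effect of changing the state. In region B we split points in the $t$ direction, as in \cite{LO}. The main step is to show that the mode sum equals its Kasner limit up to a relative error $O(r^2)$, provided the coordinate $1/r$ is shifted by $1/6M$. The shift replaces $l(l+1)$ by $l(l+1)+\frac13$. This is exactly the value at which the first correction from summing, rather than integrating, over angular momentum cancels. The same combination is known from asymptotic quasinormal frequencies \cite{QNM}.

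\paragraph{Summary of results.}
\begin{itemize}
\item In region A we find the leading stress for every $\xi\ne\frac16$ and every Hadamard state. It is independent of the state when $\xi\ge0$, and depends on it when $\xi<0$ (Theorem~\ref{A}).
\item In region B we prove the $r^{-6}$ law and obtain the $r^{-5}$ term exactly in terms of the leading constants (Theorem~\ref{B}). For example, $\langle\phi^2\rangle=qM/r^3+q_1/r^2+O(r^{-1})$ with
\begin{equation}\label{sumrule}
q+6q_1=\frac1{24\pi^2}.
\end{equation}
\end{itemize}
The two leading constants of region B are given as integrals, which we have not evaluated in closed form. The background is fixed throughout.

Section~2 describes the geometry and Section~3 the stress tensor. The results are stated in Section~4 and proved in the Appendix. We set $G=c=\hbar=1$.

\section{The Collapse Geometry}

\subsection{The two regions}

In region A,
\begin{equation}
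ds^2=a^2(-d\zeta^2+d\Omega_3^2),\qquad a=a_m\sin^2\frac\zeta2,\qquad \tau=\frac{a_m}2(\zeta-\sin\zeta).
\end{equation}
Here $\zeta$ and $\tau$ are the conformal and proper times remaining before the singularity. Up to relative errors $O(\zeta^2)$ we have $a\propto\tau^{2/3}$, $a\zeta=3\tau$ and $R=4/3\tau^2$, and the dust density is $1/6\pi\tau^2$. In region B,
\begin{equation}
ds^2=-\frac{dr^2}h+h\,dt^2+r^2d\Omega^2,\qquad h=\frac{2M}r-1 .
\end{equation}

Label a point of the singularity, away from the edge of the ball, by its spatial coordinates $\mathbf x$. Its past light cone meets a slice of constant $\zeta$ or $r$ in a compact set. This set shrinks to $\mathbf x$ as the slice approaches the singularity, because $\int d\zeta$, $\int dr/h$ and $\int dr/(r\sqrt h)$ all converge. For a late slice it therefore lies within A or within B.

We call a state \emph{admissible at} $\mathbf x$ if it is Hadamard in the domain of dependence of a neighbourhood of one such set. No symmetry is assumed. If the edge of the ball is smoothed, every Hadamard state is admissible. For a sharp edge the metric is not smooth, and admissibility is our hypothesis on the state.

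\subsection{A shifted radial coordinate}

In region B put $2M=1$ and define
\begin{equation}
\frac1x=\frac1r-\frac13,\qquad u=\ln x,\qquad
f=\Big(1+\frac x3\Big)^2\Big(1-\frac{2x}3\Big)=1-\frac{x^2}3-\frac{2x^3}{27}.
\end{equation}
Then $xh=1-2x/3$ and $r^2h\,\partial_r=xh\,\partial_u$. The radial wave equation is
\[
(r^2h\,\partial_r)^2\phi+[\omega^2r^4+l(l+1)r^2h]\phi=0 .
\]
With $\phi=e^{i\omega t}Y_{lm}X(u)/\sqrt{xh}$ it becomes $X''+VX=0$, where
\begin{equation}\label{V}
V=\frac{\omega^2x^4}{f^2}+\frac{m_l^2x}f+\frac{x^2(6+x)}{27f}+\frac{x^2}{(3-2x)^2},
\qquad m_l^2=l(l+1)+\frac13 .
\end{equation}
The Klein--Gordon normalisation is $|X\bar X'-\bar XX'|=1$. Since $f$ has no linear term, $V$ differs from the Kasner potential
\begin{equation}
V_K=\omega^2x^4+m^2x
\end{equation}
at $m=m_l$ only by $O\big(x^2(1+V_K)\big)$.

\section{Regularised Stress Tensor}

The field obeys $(\Box-\xi R)\phi=0$. Let $W$ be its symmetrised two-point function and
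\[
H=\frac1{8\pi^2}\Big(\frac{\Delta^{1/2}}\sigma+\mathsf V\ln\mu^2\sigma\Big)
\]
the Hadamard parametrix. Put $w=W-H$, let brackets denote coincidence limits, and write $Q=\langle\phi^2\rangle=[w]$. We abbreviate $\langle T_{ab}\rangle$ to $T_{ab}$. Hadamard renormalisation \cite{DF} gives the conserved tensor
\begin{align}
T_{ab}&=[\nabla_a\nabla_{b'}w]+\xi(R_{ab}-\nabla_a\nabla_b)Q+g_{ab}\big[(\xi-\tfrac14)\Box Q-\tfrac12\mathcal A\big],\label{T}\\
T^a{}_a&=3(\xi-\tfrac16)\Box Q+\mathcal A .\label{trace}
\end{align}
The anomaly $\mathcal A$ is a linear combination of $\Box R$ and curvature squares. It is $O(\tau^{-4})$ in A and equals $M^2/60\pi^2r^6$ in B. The finite renormalisation freedom changes $T_{ab}$ by $O(\tau^{-4})$ in A and by at most a constant in B.

We use two standard facts about states. Two Hadamard two-point functions differ by a smooth bisolution \cite{Rad}. The ground state of an ultrastatic region with positive spatial operator is Hadamard, and stays so under smooth evolution \cite{FNW}.

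\section{Energy Density and Flux for Freely Falling Observers}

\subsection{Inside the dust: region A}

Define $\nu=\sqrt{9/4-12\xi}$ and $\gamma=\frac12+\frac\nu3$. Components refer to the comoving orthonormal frame.

\begin{theorem}\label{A}
Let the state be admissible at a point $\mathbf x$ of region A, and let $\tau\to0$.

\noindent(i) If $\xi\ge0$, then
\begin{equation}\label{A1}
T^a{}_b=-\frac{c_\xi\ln(M/\tau)}{72\pi^2\tau^4}\,\diag(-1,1,1,1)+O(\tau^{-4}),\qquad
c_\xi=\begin{cases}(1-6\xi)^2,&\xi>0,\\ 2/3,&\xi=0.\end{cases}
\end{equation}
(ii) If $\xi<0$, then $\gamma>1$ and
\begin{equation}\label{A2}
T^a{}_b=\frac{\gamma(2\gamma-1)(3\gamma-2)\,Z(\mathbf x)}{2\,\tau^{2\gamma+2}}\diag(-1,\gamma,\gamma,\gamma)+o(\tau^{-2\gamma-2}).
\end{equation}
The number $Z(\mathbf x)=\lim\tau^{2\gamma}Q$ depends on the state and is always strictly positive.
\end{theorem}

For minimal coupling, a comoving observer thus measures the energy density
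\begin{equation}
\mathcal U=-\frac{\ln(M/\tau)}{108\pi^2\tau^4}+O(\tau^{-4}),\qquad
\frac{\mathcal U}{\rho_{\rm dust}}\simeq-\frac{\ln(M/\tau)}{18\pi\tau^2},
\end{equation}
and the flux is $O(\tau^{-4})$. The sign found in \cite{CSP} is correct, but the growth is $a^{-6}|\ln a|$ rather than $a^{-5}$. The energy in a fixed comoving cell diverges as $\tau^{-2}\ln\tau$.

These limits are taken at fixed $\mu$. If $\mu$ is displayed, the logarithm is $-\ln\mu\tau$ for $\xi>0$, while $\frac23\ln(M/\tau)$ is replaced by $-\ln\mu a$ for $\xi=0$. So the time at which the logarithm takes over depends on the curvature-squared couplings, although its coefficient does not.

\subsection{Outside the dust: region B}

Let $X_K$ be the normalised solution of $X''+V_KX=0$ that has positive frequency as $u\to+\infty$. By scaling, $|X_K|^2$ is a function $P_K(y,s)$ of $y=\omega x^2$ and $s=m^2x$ alone. Define
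\begin{equation}\label{J}
I(y)=\int_0^\infty\!\Big[P_K(y,s)-\frac1{2\sqrt{y^2+s}}\Big]ds,\qquad J_n=\int_0^\infty y^nI(y)\,dy,
\end{equation}
\begin{equation}\label{qp}
q=\frac1{2\pi^2}\Big(J_0+\frac1{48}\Big),\qquad p=-\frac1{\pi^2}\Big(\frac{5(J_0+J_2)}7+\frac1{640}\Big).
\end{equation}
Components refer to the orthonormal frame along $(r,t,\theta,\varphi)$.

\begin{theorem}\label{B}
The integrals $J_0$ and $J_2$ converge. For every $\xi$ and every state admissible at a point of region B,
\begin{align}
Q&=\frac{qM}{r^3}+\Big(\frac1{144\pi^2}-\frac q6\Big)\frac1{r^2}+O(r^{-1}),\label{QB}\\
T^a{}_b&=\frac{M^2}{r^6}\,C^a{}_b+\frac M{r^5}\,D^a{}_b+O(r^{-4}),\label{TB}
\end{align}
where
\begin{align}
C={}&\frac{\diag(1,9,0,0)}{600\pi^2}+\frac p5\diag(-3,-7,5,5)+\Big(\xi-\frac16\Big)q\,\diag(9,-15,-24,-24),\label{C}\\
D={}&\frac{\diag(1,-1,0,0)}{1200\pi^2}-\frac p{15}\diag(-3,-7,5,5)\nonumber\\
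&+\Big(\xi-\frac16\Big)\Big[q\,\diag(-7,7,11,11)+\frac{\diag(1,-1,-2,-2)}{24\pi^2}\Big].\label{D}
\end{align}
\end{theorem}

Eliminating $p$ and $q$ gives identities that contain no unknown constant. Besides (\ref{sumrule}) we have
\begin{equation}
(C+3D)^r{}_r+2(C+3D)^t{}_t=\frac{2-5\xi}{40\pi^2},\qquad
(C+3D)\big|_{\xi=1/6}=\frac{\diag(1,3,0,0)}{240\pi^2}.
\end{equation}
They do not follow from conservation and the trace, which leave one number in $D$ free. As a check, setting $J_0=J_2=0$ reproduces the first two terms of Page's approximation \cite{Page} for $Q$ and for the conformal stress tensor.

For a radial geodesic with Killing energy $E$, the energy density and flux are
\begin{align}
\mathcal U&=-C^r{}_r\frac{M^2}{r^6}+\Big[\frac{E^2}2(C^t{}_t-C^r{}_r)-D^r{}_r\Big]\frac M{r^5}+O(r^{-4}),\\
|\mathcal F|&=\frac{|E|\sqrt{E^2+h}}h\,\big|T^t{}_t-T^r{}_r\big|+O(r^{-3}\ln r).
\end{align}

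The values in \cite{JJ} are $q\approx7.178\times10^{-4}$ and, at $\xi=0$, $C^\theta{}_\theta\approx3.349\times10^{-3}$. They imply $p\approx4.78\times10^{-4}$. Equation (\ref{C}) then gives $C^r{}_r\approx-1.19\times10^{-3}$ and $C^t{}_t\approx2.65\times10^{-3}$ at $\xi=0$, within $0.5\%$ of the other two values reported there. With this input Theorem~\ref{B} predicts $q_1\approx5.84\times10^{-4}$ and
\begin{equation}
10^4D\approx\diag(3.1,\,0.0,\,-0.7,\,-0.7)\ \ (\xi=0),\qquad
10^4D\approx\diag(1.8,\,1.4,\,-1.6,\,-1.6)\ \ (\xi=\tfrac16).
\end{equation}

\section{Conclusion}

The near-singularity analysis of \cite{CSP} can be carried out in four dimensions without the $s$-wave approximation, and the rates change in both regions.

\begin{itemize}
\item Inside the dust, for $\xi\ge0$ and $\xi\ne\frac16$, the energy density tends to $-\infty$ with a known coefficient that is independent of the state. For $\xi<0$ it tends to $+\infty$ at a faster rate. In either case it overtakes the dust.
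\item Outside the dust, the two constants that fix the $r^{-6}$ term also fix the $r^{-5}$ term. The resulting sum rules are exact tests for numerical calculations.
\end{itemize}
The $r^{-4}$ term, the point where the edge of the ball meets the singularity, and the back-reaction are not determined here.

\appendix
\section{Appendix: Proofs}

Primes on $X$ and $P$ denote $u$-derivatives. We write $O_*(\cdot)$ for a bound that survives repeated application of $\tau\partial_\tau$ or $r\partial_r$. The function $c(z)\in[0,1]$ is a smooth cutoff, equal to $1$ for $z\le\frac12$ and to $0$ for $z\ge1$.

\subsection{High-frequency modes and reference states}

Consider normalised solutions of $X''+(V_0+v)X=0$ and put $P=|X|^2$. Let $\varpi(u)>0$ satisfy $\frac12\le\varpi'/\varpi\le2$. Assume that $V_0\ge\varpi^2$, that $V_0$ and its $u$-derivatives are $O(\varpi^2)$, and that $v$ and its $u$-derivatives are $O(1)$. A parameter has \emph{weight} $b(u)>0$, with $b'/b$ bounded, if each derivative with respect to it multiplies these bounds by $b$.

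\begin{lemma}\label{L1}
For the solution with positive frequency at $u=+\infty$, for every $N$ and for $\varpi\ge1$,
\[
P=\sum_{n<N}P_n+O(\varpi^{-2N-1}),\qquad P_0=\frac1{2\sqrt{V_0}} .
\]
The $P_n$ are the WKB terms, homogeneous of degree $-n-\frac12$ in $V_0$. The estimate survives differentiation in $u$. Each parameter derivative multiplies the remainder by the weight of that parameter.
\end{lemma}

\begin{proof}
Fix a large $L$. For $\varpi$ above some constant, the WKB iteration gives $\Omega=\sqrt{V_0}\,(1+O(\varpi^{-2}))$ such that $Y=(2\Omega)^{-1/2}e^{i\int\Omega}$ solves $Y''+(V_0+v+e)Y=0$ with $e=O(\varpi^{-2L})$. Derivatives of $\Omega$ and $e$ obey the corresponding weighted bounds.

Write $(X,X')=\alpha(Y,Y')+\beta(\bar Y,\bar Y')$. Put $n=|\alpha|^2+|\beta|^2$, $z=\alpha\bar\beta e^{2i\int\Omega}$ and $\epsilon=e/2\Omega$. Then
\begin{equation}\label{nz}
P=\frac{n+2\operatorname{Re}z}{2\Omega},\qquad n'=-4\epsilon\operatorname{Im}z,\qquad z'=2i(\Omega-\epsilon)z-i\epsilon n,
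\end{equation}
with $(n,z)\to(1,0)$ at $u=+\infty$. The term containing $\Omega$ only rotates $z$. Since $\int_u^\infty\varpi^{-j}du\le(2/j)\varpi^{-j}$, Gronwall's inequality gives $(n-1,z)=O(\varpi^{-2L-1})$.

Differentiating (\ref{nz}) with respect to a parameter gives the same system with a source. The derivative falling on $\Omega$ costs one power of $\varpi$ in addition to the weight. The weight can be taken outside the integral because $b'/b$ is bounded and $L$ is large. A $u$-derivative also costs at most one power of $\varpi$. As $L$ is arbitrary, these losses do not matter.

The remaining range down to $\varpi=1$ has bounded length in $u$ and bounded coefficients. There the bounds propagate through the linear equation $P'''+4(V_0+v)P'+2(V_0+v)'P=0$.
\end{proof}

In both applications below these modes define a Hadamard state. To see this, change the equation at early times so that it is ultrastatic there, and take the ground state, which is Hadamard. Its modes have $(n,z)=(1,0)$ in the static region and obey the same estimate afterwards. On compact time intervals the two pairs $(n,z)$ therefore differ by less than any inverse power of the mode labels. Hence the two-point functions differ by a smooth function.

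\subsection{Proof of Theorem \ref{A}}

\paragraph{Modes.} The modes are $\psi_k(\zeta)/a$ times harmonics on $S^3$, with $k=1,2,\dots$ and
\[
\partial_\zeta^2\psi_k+(k^2+U)\psi_k=0,\qquad U=(\xi-\tfrac16)a^2R=\frac{6\xi-1}{2\sin^2(\zeta/2)} .
\]
Cut $U$ off smoothly at early times, and put $u=\ln\zeta$ and $\psi_k=\sqrt\zeta X$. Then $V_0=\varpi^2=k^2\zeta^2$ and $v=\zeta^2U-\frac14=-\nu^2+O(\zeta^2)$. Lemma~\ref{L1} defines the reference state and gives
\begin{equation}\label{hi}
|\psi_k|^2=\frac1{2k}-\frac U{4k^3}+O_*(k^{-5}\zeta^{-4})\qquad(k\zeta\ge1).
\end{equation}
For $k\zeta\le1$ the equation is $X''=(\nu^2+O(k^2\zeta^2))X$, with bounded data at $k\zeta=1$. The perturbation is integrable in $u$, uniformly in $k$. The Volterra equation therefore gives
\begin{equation}\label{lo}
X=O_*\big((k\zeta)^{-\operatorname{Re}\nu}\big)\qquad(k\zeta\le1),
\end{equation}
with an extra factor $1+|\ln k\zeta|$ if $\nu=0$. If $\nu>0$, then $(k\zeta)^\nu\partial_u^jX\to(-\nu)^jA_k$ as $\zeta\to0$, with $A_k$ bounded in $k$.

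\paragraph{The field squared.} At equal times and angular distance $\vartheta$ on $S^3$,
\[
W=\frac1{2\pi^2a^2\sin\vartheta}\sum_kk\sin k\vartheta\,|\psi_k|^2 .
\]
Use $\sum\sin k\vartheta=\frac12\cot\frac\vartheta2$, $\sum k^{-2}\sin k\vartheta=\vartheta(1-\ln\vartheta)+O(\vartheta^3)$ and $[\mathsf V]=U/2a^2$. Subtracting $H$ leaves
\begin{equation}\label{QA}
Q=-\frac{U\ln\mu a}{8\pi^2a^2}+\frac\Sigma{2\pi^2a^2}+O_*(\tau^{-2}),\qquad
\Sigma=\sum_kk^2\Big(|\psi_k|^2-\frac1{2k}+\frac U{4k^3}\Big).
\end{equation}
The error is a linear combination of $a^{-2}$, $\dot a^2/a^2$ and $\ddot a/a$. There are three cases.

\emph{Case $\xi>0$.} Here $\operatorname{Re}\nu<\frac32$. By (\ref{hi}) and (\ref{lo}),
\[
\Sigma=\frac U4\sum_k\frac{c(k\zeta)}k+O_*(\zeta^{-2})=-\frac U4\ln\zeta+O_*(\zeta^{-2}).
\]
The logarithms in (\ref{QA}) combine into $\ln\mu a\zeta$, and $a\zeta\simeq3\tau$.

\emph{Case $\xi=0$.} We use instead the exact modes
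\[
\psi_k=e^{ik\zeta}\,\frac{k+\frac i2\cot(\zeta/2)}{\sqrt{2k(k^2-\frac14)}} .
\]
Their logarithmic derivative has a convergent expansion in $1/k$, so they agree with the WKB series to all orders and define a Hadamard state. They give $|\psi_k|^2=1/2k-U/[4k(k^2-\frac14)]$, so $\Sigma=O_*(\zeta^{-2})$. The only logarithm is $\ln\mu a=\frac23\ln\tau+O_*(1)$.

Since $U/a^2\simeq2(6\xi-1)/9\tau^2$, these two cases give
\begin{equation}\label{QA2}
Q=-\frac{d_\xi\ln(M/\tau)}{36\pi^2\tau^2}+O_*(\tau^{-2}),\qquad d_\xi=1-6\xi\ \ (\xi>0),\qquad d_0=\tfrac23 .
\end{equation}

\emph{Case $\xi<0$.} Here $\nu>\frac32$, so $\sum k^{2-2\nu}$ converges. Dominated convergence gives $\zeta^{2\nu-1}\Sigma\to\sum k^{2-2\nu}|A_k|^2$, and similarly for derivatives. Thus $Q=\tau^{-2\gamma}(Z_{\rm ref}+o(1))$, and this relation may be differentiated.

\paragraph{The stress tensor.} The reference state is homogeneous and isotropic. Conservation then reads $d(a^4\mathcal U)/da=-a^3T^a{}_a$, and the pressure is $(T^a{}_a+\mathcal U)/3$. The integration constant contributes only $O(\tau^{-8/3})$. Near the singularity $\Box\simeq-\partial_\tau^2-2\tau^{-1}\partial_\tau$.

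For $\xi\ge0$, equations (\ref{trace}) and (\ref{QA2}) give $T^a{}_a=(1-6\xi)Q/\tau^2+O(\tau^{-4})$. Hence the energy density and the pressure both equal $\frac12T^a{}_a+O(\tau^{-4})$. This is (\ref{A1}).

For $\xi<0$ we get $T^a{}_a\simeq(1-6\xi)\gamma(2\gamma-1)Q/\tau^2$ and $\mathcal U\simeq T^a{}_a/(3\gamma-1)$. With $1-6\xi=\frac12(3\gamma-1)(3\gamma-2)$, this is (\ref{A2}).

\paragraph{Other states.} Let $\delta W$ be the smooth difference between an admissible state and the reference state. Cut off its Cauchy data outside a neighbourhood of the past cone, which leaves it unchanged near $\mathbf x$. Expand the data in harmonics in both arguments. The coefficients decrease faster than any power of $k$ and $k'$.

By Lemma~\ref{L1} and (\ref{lo}), each mode is bounded by a polynomial in $k$ times $\tau^{-\operatorname{Re}\gamma}$, with a logarithm if $\nu=0$. A time derivative costs $\tau^{-1}$, and a spatial frame derivative costs only $\tau^{-2/3}$. So $\delta T^a{}_b=O(\tau^{-2\operatorname{Re}\gamma-2})$, again up to logarithms at $\nu=0$. This is $O(\tau^{-4})$ for $\xi\ge0$, which proves (i). The same growth is familiar for classical waves \cite{waves}.

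For $\xi<0$, $\tau^{2\gamma}\delta W$ has a smooth limit. Its leading stress contains no spatial derivatives, so at each point it has the form of the stress of a homogeneous solution $\propto\tau^{-\gamma}$. That stress obeys the trace and conservation equations just used, so (\ref{A2}) holds with $Z=\lim\tau^{2\gamma}Q$. Adding a classical solution to the field changes $Z$.

It remains to show $Z>0$. At equal times, $\tau^{2\gamma}W$ tends as a distribution to a kernel $Z(\mathbf x,\mathbf x')$. This kernel is continuous, because $\sum k^{2-2\nu}$ converges, and its diagonal is $Z(\mathbf x)$. Take a real homogeneous solution with $\tau^\gamma\phi\to1$ and cut off its data as above. The result is generated by a real test function $g$ through the commutator function. Let $j$ be a spatial test function of unit integral supported near $\mathbf x$. The uncertainty relation gives
\[
\big|\langle[\phi(g),\tau^\gamma\phi(\tau,j)]\rangle\big|^2\le4\,\langle\phi(g)^2\rangle\,\tau^{2\gamma}\langle\phi(\tau,j)^2\rangle .
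\]
Let $\tau\to0$, and then let $j$ shrink to $\mathbf x$. We obtain $1\le4\langle\phi(g)^2\rangle Z(\mathbf x)$. \hfill$\square$

\subsection{The mode sum in region B}

Set $2M=1$ and treat $m^2\ge0$ as a continuous parameter in (\ref{V}). Interpolate between the two potentials by
\[
V_\lambda=V_K+\lambda\,c(x)(V-V_K),\qquad0\le\lambda\le1 .
\]
Let $V_0$ be the part containing $\omega^2$ and $m^2$. Lemma~\ref{L1} applies with $\varpi^2=V_K=y^2+s$. The weight of $\lambda$ is $x^2$, and that of $m^2$ is $x/\varpi^2$. At $\lambda=1$ the modes define our reference state on $x\le\frac12$. At $\lambda=0$ we have $P=P_K$.

\paragraph{Bounds on single modes.} Put $\varrho=|y|^{1/2}+s$. Let $\Pi(y,s)$ be even in $y$; it may also depend on $x\le\frac12$ and $\lambda$. We say that $\Pi$ has \emph{type} $\delta$ if the following hold for every $i\ge0$, uniformly in $x$ and $\lambda$.
\begin{enumerate}
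\item[(a)] For $\varpi\ge1$, $\Pi=\Pi_0+\Pi_1+\Pi_2+\Pi_*$ with $\partial_s^i\Pi_*=O(\varpi^{-7-2i})$. Each $\Pi_n$ is homogeneous of degree $-n-\frac12$ in $(y^2,s)$ and has bounded derivatives in these variables on $y^2+s=1$.
\item[(b)] For $\varpi\le1$, $\partial_s^i\Pi=O\big(\varrho^{-\delta-i}(1+|\ln\varrho|)^2\big)$. For $\delta=2$ this is required only when $s\ge x/3$.
\end{enumerate}
With $\partial_u$ taken at fixed $\omega$ and $m$, we claim that $\partial_u^jP_K$ has type $0$ and $x^{-2}\partial_\lambda\partial_u^jP$ has type $2$.

Property (a) is Lemma~\ref{L1}. For (b), let $x_*=e^{u_*}$ be the point where $\varpi=1$. It is comparable to $x/\varrho$, and $x_*\le3$ when $m^2\ge\frac13$. For $x\le x_*$ we have $V_\lambda=O(x/x_*)$. A derivative in $m^2$ multiplies this bound by $x_*$, and a derivative in $\lambda$ multiplies it by $x_*^2$.

Hold $u_*$ fixed, and let $X_1,X_2$ be the solutions with data $(1,0)$ and $(0,1)$ there. By the Volterra equation, they and their $u$-derivatives are $O(1+u_*-u)$, with the same extra factors for parameter derivatives. Now
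\[
P=P(u_*)X_1^2+P'(u_*)X_1X_2+\big(\tfrac12P''+V_\lambda P\big)(u_*)X_2^2 ,
\]
and Lemma~\ref{L1} bounds the three coefficients, again with the same factors. Since $\partial_s=x^{-1}\partial_{m^2}$, property (b) follows.

\paragraph{The sum over $l$.} Put $\tilde\Pi(y,s)=\Pi(y,s)-\Pi_0(1,s)$, which is $O(s^{-3/2})$ at large $s$, and define
\[
S[\Pi](y)=x\sum_{l\ge0}(2l+1)\tilde\Pi(y,xm_l^2),\qquad S_\infty[\Pi](y)=\int_0^\infty\tilde\Pi\,ds .
\]
For an even function that has the form
\begin{equation}\label{form}
S=\sigma_1|y|+\sigma_0+\sigma_{-1}|y|^{-1}+\sigma_{-3}|y|^{-3}+\mathcal R(y)\qquad(|y|\ge2),
\end{equation}
set $\|S\|=\sum|\sigma_i|+\sup_{|y|\ge2}|y^5\mathcal R|+\int_{-2}^2|S|\,dy$.

\begin{lemma}\label{L2}
If $\Pi$ has type $0$, then $\|S_\infty\|=O(1)$ and $\|S-S_\infty\|=O(x^2)$. If $\Pi$ has type $2$, then $\|S\|=O(1)$.
\end{lemma}

\begin{proof}
By homogeneity, $\Pi_0(y,s)-\Pi_0(1,s)$, $\Pi_1$ and $\Pi_2$ integrate to multiples of $|y|-1$, $|y|^{-1}$ and $|y|^{-3}$. The integral of $\Pi_*$ is $O(|y|^{-5})$. So $S_\infty$ has the form (\ref{form}) with bounded coefficients. For type $0$ it is also integrable on $|y|\le2$, by (b).

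Note that $m_l^2=(l+\frac12)^2+\frac1{12}$. Put $G(k)=2k\,\tilde\Pi\big(y,x(k^2+\frac1{12})\big)$ in the Euler--Maclaurin formula
\[
\sum_{l\ge0}G(l+\tfrac12)=\int_0^\infty G\,dk+\frac{G'(0)}{24}-\frac{7G'''(0)}{5760}+O\Big(\int_0^\infty|G^{(6)}|\,dk\Big).
\]
After multiplication by $x$, the first two terms are $\int_{x/12}^\infty\tilde\Pi\,ds+\frac x{12}\tilde\Pi(y,\frac x{12})$. The second term supplies the missing part of the integral to first order in $x$; this is the cancellation we need. We are left with
\begin{equation}\label{EM}
S-S_\infty=\int_0^{x/12}\!s\,\partial_s\tilde\Pi\,ds-\frac{7x^2}{480}\,\partial_s\tilde\Pi\Big|_{s=x/12}
+O\Big(x^3\sum_{i=3}^6\int_{x/12}^\infty s^{i-3}|\partial_s^i\tilde\Pi|\,ds\Big).
\end{equation}
The difference $S-S_\infty$ is linear in $\tilde\Pi$. The term $\Pi_0(1,s)$ contributes a constant of size $O(x^2)$, so we may replace $\tilde\Pi$ by $\Pi$ on the right.

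For $|y|\ge2$ and $s\le x/12$ we have $\partial_s\Pi=\text{const}\cdot|y|^{-3}+O(|y|^{-5})$. The last term of (\ref{EM}) is $O(x^3|y|^{-5})$. This controls the large-$y$ part of the norm for both types.

Now take $|y|\le2$. For type $0$, (b) gives $\int|\partial_s\Pi|\,dy=O(1)$ uniformly in $s$. The area element $dy\,ds$ scales as $\varrho^2d\varrho$, so the last term of (\ref{EM}) integrates to $O(x^3|\ln x|^3)$. The total is $O(x^2)$.

For type $2$ we bound the sum directly. The integral $\int_{-2}^2|\tilde\Pi|\,dy$ is $O((1+|\ln s|)^3)$ for $x/3\le s\le1$, and $O(s^{-3/2})$ for $s\ge1$. Its sum over $s=xm_l^2$ with weight $x(2l+1)$ is a bounded Riemann sum.
\end{proof}

Write $P|_{\lambda=1}-P_K=\int_0^1\partial_\lambda P\,d\lambda$. Lemma~\ref{L2} gives
\begin{equation}\label{key}
\big\|S[\partial_u^jP|_{\lambda=1}]-S_\infty[\partial_u^jP_K]\big\|=O(x^2),\qquad S_\infty[P_K]=1-|y|+I(y).
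\end{equation}

\paragraph{The integral over $\omega$.} Take two points with equal $r$ and equal angles, separated by $t\ne0$. They are spacelike separated, and
\begin{equation}\label{WS}
\partial_u^j\big(8\pi^2xh\,W\big)=\sum_l(2l+1)\int d\omega\,e^{i\omega t}\partial_u^jP
=x^{-3}\int dy\,e^{iyt/x^2}S[\partial_u^jP](y).
\end{equation}
These are identities between distributions in $t\neq0$. The term subtracted in $S$ is independent of $\omega$, so it affects only $t=0$. It makes the sum over $l$ absolutely convergent, which justifies setting the angles equal.

With $\tilde t=t/x^2$, the Fourier transform of (\ref{form}) is
\begin{equation}\label{FT}
-\frac{2\sigma_1}{\tilde t^{\,2}}+\big(A-2\sigma_{-1}\ln|\tilde t|\big)+\big(B+\sigma_{-3}\ln|\tilde t|\big)\tilde t^{\,2}+o(\tilde t^{\,2}).
\end{equation}
The coefficients $A$ and $B$ are linear in $S$ and bounded by a constant times $\|S\|$. Indeed, the four explicit terms can be transformed directly, and what remains has a finite second moment.

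The parametrix has no logarithm at these orders; see (\ref{H}) below. Hence $\sigma_{-1}=\sigma_{-3}=0$ for the reference state. The corresponding coefficients of $S_\infty[P_K]$ do not depend on $x$, so by (\ref{key}) they vanish too. Thus $I(y)=O(|y|^{-5})$, and $J_0$ and $J_2$ converge. For $S_\infty[P_K]$ we get $A=2J_0$ and $B=-J_2$.

The expansions for $j>0$ are the termwise $u$-derivatives of those for $j=0$, as one sees by integrating them in $u$. Equations (\ref{key})--(\ref{FT}) therefore give
\begin{equation}\label{W}
4\pi^2h\,W=\frac1{t^2}+\frac{J_0+O_*(x^2)}{x^4}-\frac{J_2+O_*(x^2)}{2x^8}\,t^2+o(t^2).
\end{equation}

\subsection{Proof of Theorem \ref{B}}

\paragraph{The counterterm.} The geodesic joining the two points obeys $\dot t=\mathcal E/h$ and $\dot r^2=\mathcal E^2-h$, with $\mathcal E$ constant. Let $2\ell$ be its length, so that $\sigma=2\ell^2$, and put $\kappa=\frac12\partial_rh$. Expanding about the midpoint, and evaluating the coefficients at the endpoints, gives
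\[
\frac{t^2}4=\frac{\ell^2}h\Big[1-\frac{\kappa^2\ell^2}{3h}+\Big(\frac{8\kappa^4}{45h^2}-\frac{\kappa^2\partial_r^2h}{15h}\Big)\ell^4+\dots\Big].
\]
Inverting this series,
\[
\frac h{2\sigma}=\frac1{t^2}-\frac{\kappa^2}{12}+\frac{\kappa^2(\kappa^2-h\,\partial_r^2h)}{240}\,t^2+\dots
\]
For a massless field in a four-dimensional Ricci-flat metric, $\mathsf V$ vanishes through second order in the separation, and \cite{Chr,DF}
\[
\Delta^{1/2}=1+\tfrac1{360}R_{eafb}R^e{}_c{}^f{}_d\,\sigma^a\sigma^b\sigma^c\sigma^d+\dots=1+\frac{h^2t^4}{240r^6}+\dots
\]
With $h=1/r-1$ this yields
\begin{equation}\label{H}
4\pi^2h\,H=\frac1{t^2}-\frac1{48r^4}+\frac{(3-4r)^2}{3840\,r^8}\,t^2+o(t^2).
\end{equation}

\paragraph{The reference state.} Subtract (\ref{H}) from (\ref{W}), and use $1/x=(1-r/3)/r$ and $1/h=r/(1-r)$. Since $w$ depends on $t-t'$, we have $[\partial_t\partial_{t'}w]=-[\partial_t^2w]$. We find
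\begin{align}
4\pi^2Q&=\Big(J_0+\frac1{48}\Big)\frac1{r^3}+\Big(\frac1{48}-\frac{J_0}3\Big)\frac1{r^2}+O_*(r^{-1}),\label{Q0}\\
\frac{4\pi^2}h[\partial_t\partial_{t'}w]&=\Big(J_2+\frac3{640}\Big)\frac{1-2r/3}{r^6}+O(r^{-4}).
\end{align}
The first line is (\ref{QB}). We also need
\begin{align}
\Box r^{-n}&=-n^2r^{-n-3}+n(n-1)r^{-n-2},\nonumber\\
\nabla^t\nabla_tr^{-n}&=-\tfrac n2r^{-n-3},\qquad \nabla^\theta\nabla_\theta r^{-n}=n\,r^{-n-3}-n\,r^{-n-2}.\label{ops}
\end{align}

Take $\xi=\frac16$ first, and put $K=(J_0+J_2)(1-2r/3)$. With $\mathcal A=1/240\pi^2r^6$, equation (\ref{T}) gives
\begin{equation}\label{tt}
4\pi^2r^6\,T^t{}_t=K+\frac{11-2r}{640}+O(r^2).
\end{equation}
The tensor is diagonal by symmetry. Using $T^a{}_a=\mathcal A$, conservation becomes
\[
r\partial_rT^r{}_r+\Big(3-\frac1{2(1-r)}\Big)T^r{}_r=\mathcal A-\Big(1+\frac1{2(1-r)}\Big)T^t{}_t .
\]
The homogeneous solution is $r^{-3}h^{-1/2}=O(r^{-5/2})$, and a source $O(r^{-4})$ produces an error $O(r^{-4})$. Solving, and then using the trace, gives
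\begin{align}
4\pi^2r^6\,T^r{}_r&=\frac37K+\frac{5+2r}{1920}+O(r^2),\label{rr}\\
4\pi^2r^6\,T^\theta{}_\theta&=-\frac57K-\frac{1-2r/3}{640}+O(r^2).\label{thth}
\end{align}
Restoring $M$ and using (\ref{qp}) turns (\ref{tt})--(\ref{thth}) into (\ref{C}) and (\ref{D}) at $\xi=\frac16$. For other couplings, (\ref{T}) adds $(\xi-\frac16)(g_{ab}\Box-\nabla_a\nabla_b)Q$. By (\ref{Q0}) and (\ref{ops}), this gives the remaining terms of $C$ and $D$.

\paragraph{Other states.} We use the comparison estimate of \cite[Eq.~(10)]{JJ}. If two states are Hadamard on the causal domain of a point of the Schwarzschild singularity, then $\delta Q=O(\ln^2r)$, and the frame components of $\delta T_{ab}$ are $O(r^{-3}\ln r)$. Both are smaller than the errors in (\ref{QB}) and (\ref{TB}). \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Hawking} S.~W.~Hawking, Commun.\ Math.\ Phys.\ \textbf{43} (1975) 199.
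\bibitem{CSP} S.~Chakraborty, S.~Singh and T.~Padmanabhan, \emph{A quantum peek inside the black hole event horizon}, arXiv:1503.01774.
\bibitem{OS} J.~R.~Oppenheimer and H.~Snyder, Phys.\ Rev.\ \textbf{56} (1939) 455.
\bibitem{BD} T.~S.~Bunch and P.~C.~W.~Davies, J.\ Phys.\ A \textbf{11} (1978) 1315.
\bibitem{ADS} A.~Ashtekar, T.~De Lorenzo and M.~Schneider, arXiv:2107.08506; A.~Ashtekar and A.~del R\'io, arXiv:2209.09922.
\bibitem{KM} E.-A.~Kontou and P.~Meda, arXiv:2612.37425.
\bibitem{FP} L.~H.~Ford and L.~Parker, Phys.\ Rev.\ D \textbf{16} (1977) 245.
\bibitem{Page} D.~N.~Page, Phys.\ Rev.\ D \textbf{25} (1982) 1499.
\bibitem{HLA} W.~A.~Hiscock, S.~L.~Larson and P.~R.~Anderson, Phys.\ Rev.\ D \textbf{56} (1997) 3571.
\bibitem{CJ} P.~Candelas and B.~P.~Jensen, Phys.\ Rev.\ D \textbf{33} (1986) 1596.
\bibitem{LLO} A.~Lanir, A.~Levi and A.~Ori, Phys.\ Rev.\ D \textbf{98} (2018) 084017.
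\bibitem{JJ} S.~Jiang and J.~Jiang, \emph{Universal Leading Quantum Stress Near the Schwarzschild Singularity}, arXiv:2607.04386.
\bibitem{Vill} F.~R.~Villatoro, doi:10.5281/zenodo.22011858 (2026), as described in \cite{JJ}.
\bibitem{LO} A.~Levi and A.~Ori, Phys.\ Rev.\ D \textbf{91} (2015) 104028.
\bibitem{QNM} A.~Maassen van den Brink, arXiv:gr-qc/0303095; S.~Musiri and G.~Siopsis, arXiv:hep-th/0308168.
\bibitem{DF} Y.~D\'ecanini and A.~Folacci, Phys.\ Rev.\ D \textbf{78} (2008) 044025.
\bibitem{Rad} M.~J.~Radzikowski, Commun.\ Math.\ Phys.\ \textbf{179} (1996) 529.
\bibitem{FNW} S.~A.~Fulling, F.~J.~Narcowich and R.~M.~Wald, Ann.\ Phys.\ \textbf{136} (1981) 243.
\bibitem{waves} A.~Alho, G.~Fournodavlos and A.~T.~Franzen, arXiv:1805.12558; A.~Bachelot, arXiv:1806.01543.
\bibitem{Chr} S.~M.~Christensen, Phys.\ Rev.\ D \textbf{14} (1976) 2490.
\end{thebibliography}

\end{document}
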